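# A short proof of the Duong–Li–Yan endpoint theorem for product singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Li and Yan proved that bi-parameter singular integrals with non-smooth kernels map the Hardy space $H^1_{L_1,L_2}$ into $L^1$ and are bounded on $L^p$ for $1<p\le2$. We give a short proof. The endpoint estimate uses only the spectral theorem and the $L^2$ bound for the strong maximal function. Bessel's inequality does the work of Journé's covering lemma. A reproducing formula adapted to the hypotheses makes operator atoms and finite propagation speed unnecessary. As a result, the endpoint estimate holds without any heat kernel bound.

## 1. The theorem

Let $X_i=\mathbb R^{n_i}$, $X=X_1\times X_2$ and $n=n_1+n_2$. Let $L_i$ be a non-negative self-adjoint operator on $L^2(X_i)$, acting on $L^2(X)$ in the variable $x_i$. Put
$$P^i_s=e^{-s^2L_i},\qquad Q^i_s=s^2L_ie^{-s^2L_i}.$$
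For $t=(t_1,t_2)$ write $\frac{dt}t=\frac{dt_1dt_2}{t_1t_2}$. The area function is defined by
$$Sf(x)^2=\iint_{|x_1-y_1|<t_1,\ |x_2-y_2|<t_2}|Q^1_{t_1}Q^2_{t_2}f(y)|^2\,\frac{dy}{t_1^{n_1}t_2^{n_2}}\,\frac{dt}t .$$
The space $H^1_{L_1,L_2}$ is the completion of $\{f\in L^2: Sf\in L^1\}$ in the norm $\|Sf\|_1$.

Let $T$ be a bounded linear operator on $L^2(X)$. Suppose that
$$T(1-P^1_{t_1}),\qquad T(1-P^2_{t_2}),\qquad T(1-P^1_{t_1})(1-P^2_{t_2})$$
have kernels $K^1_{t_1}$, $K^2_{t_2}$, $K^{12}_t$. As in [DLY], a kernel represents its operator on each $g\in C_c(X)$ at almost every point outside the support of $g$. Freezing $(x_i,y_i)$ in $K^i_{t_i}$ gives an operator $K^i_{t_i}(x_i,y_i)$ in the other variable. We assume that there are $C,\delta>0$ such that, for all $y$, $t$ and $\gamma_1,\gamma_2\ge2$,
$$\int_{|x_i-y_i|>\gamma_it_i}\|K^i_{t_i}(x_i,y_i)\|_{L^2\to L^2}\,dx_i\le C\gamma_i^{-\delta}\qquad(i=1,2),\tag{1}$$
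$$\int_{|x_1-y_1|>\gamma_1t_1,\ |x_2-y_2|>\gamma_2t_2}|K^{12}_t(x,y)|\,dx\le C(\gamma_1\gamma_2)^{-\delta}.\tag{2}$$
These are the three conditions of [DLY, Theorem 4.1]. In the notation used there, $K^1_{t_1}=K-K_{(t_1^2,0)}$, $K^2_{t_2}=K-K_{(0,t_2^2)}$ and $|K^{12}_t|=\Delta K_{(t_1^2,t_2^2)}$.

**Theorem.** *Let $T$ be bounded on $L^2(X)$ and satisfy (1) and (2).*

**(a)** *If $L_1$ and $L_2$ are injective, then*
$$\|Tf\|_p\le C_p\|Sf\|_p\qquad(f\in L^2,\ 1\le p<2).$$
*In particular, $T$ extends to a bounded operator from $H^1_{L_1,L_2}$ to $L^1$.*

**(b)** *Suppose that the kernels of $e^{-uL_i}$ satisfy*
$$|p^i_u(x_i,y_i)|\le Cu^{-n_i/2}e^{-|x_i-y_i|^2/(cu)}\qquad(u>0).\tag{GE}$$
*Then $L_1$ and $L_2$ are injective, so (a) applies. Moreover, $T$ extends from $L^2\cap L^p$ to a bounded operator on $L^p$ for $1<p\le2$.*

Part (b) is the full statement of the main theorem of [DLY].

## 2. Earlier work and what is new

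The theorem of [DLY] is a non-smooth counterpart of R. Fefferman's theorem [F], with hypotheses modelled on those of Duong and McIntosh [DM]. Its proof has four components:

1. A decomposition into atoms $\sum_R(L_1^N\otimes L_2^N)b_R$, with support and size conditions on all the functions $(L_1^{k_1}\otimes L_2^{k_2})b_R$. It rests on product tent spaces and finite propagation speed for the wave equation.
2. An averaging identity that inserts the operators $1-P^i_s$ into an atom. This leads to six tail terms in each direction.
3. Journé's covering lemma [J], applied to an open set and again to its enlargement.
4. For $p>1$, an interpolation theorem for the adapted Hardy spaces. This is proved by Chen, Duong, Li, Ward and Yan [C1] using a product Calderón–Zygmund decomposition.

The paper [C1] also obtains the atomic decomposition under Davies–Gaffney estimates. The subsequent endpoint theorems for multipliers in [C2] again use atoms and Journé's lemma. For proofs and variants of that lemma see [FL, CLMP], and for recent sharp forms see [M]. I know of no earlier proof of the theorem that avoids these components.

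The present proof rests on two observations.

- **The reproducing formula can be built from $P_{s/2}-P_s=(1-P_s)-(1-P_{s/2})$.** The hypotheses apply directly to this operator. The resulting pieces of $f$ need no spatial localization, because only their images under $T$ are estimated. This removes the operator atoms, the wave equation and the averaging identity. It also explains why (a) needs no heat kernel bounds.
- **The required packing of rectangles follows from Bessel's inequality.** Lemma 2 is an $L^2$ inequality for arbitrary functions, proved in a few lines. Applied to an indicator function, it gives a packing estimate of Journé type in both directions at once, with no covering argument or iterated enlargement. I have not seen this inequality elsewhere.

The rest of the framework is classical, and all that is needed of it is proved below. Summing the tails of rectangle pieces is Fefferman's strategy [F]. Dilating both sides simultaneously and grouping rectangles by depth appear in [FL, CLMP]. The synthesis operator $\pi$ follows [CMS]. The level-set splitting is due to Chang and Fefferman [CF1, CF2]; it gives all $1\le p<2$ without a Hardy space interpolation theorem.

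The $L^p$ assertion in (b) also uses the standard bound $\|Sf\|_p\lesssim\|f\|_p$. This bound does not involve $T$ and is quoted as known in [DLY]. The appendix recalls its proof.

## 3. Proof

### Notation

A *rectangle* is a product $R=I_1\times I_2$ of cubes $I_i\subset X_i$. It is *dyadic* if both cubes are. Write $\langle h\rangle_R$ for the mean of $h$ on $R$. The strong maximal function $Mh(x)=\sup_{R\ni x}\langle|h|\rangle_R$ is bounded on $L^2$, being dominated by the composition of two Hardy–Littlewood operators.

For a dyadic cube $I$, let $I^{(m)}$ be its $m$-th dyadic ancestor. Let $I^*$ be the concentric cube of side $10\operatorname{diam}I$, so that points outside $I^*$ are at distance greater than $4\operatorname{diam}I$ from $I$. Put $R^{(m)}=I_1^{(m)}\times I_2^{(m)}$ and $R^*=I_1^*\times I_2^*$.

Let $\mathcal H=L^2\big(X\times(0,\infty)^2,\,dy\,\frac{dt}t\big)$, with norm $\|\cdot\|$. As $R$ runs over the dyadic rectangles, the boxes
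$$W_R=R\times(d_1,2d_1]\times(d_2,2d_2],\qquad d_i=\operatorname{diam}I_i,$$
partition $X\times(0,\infty)^2$. We say that $G\in\mathcal H$ *lives on* a family $\mathcal R$ of dyadic rectangles if it vanishes outside $\bigcup_{R\in\mathcal R}W_R$.

Implicit constants depend only on the dimensions, $p$, $\|T\|_{2\to2}$ and the constants in the hypotheses.

### Step 1. The reproducing formula

Assume that $L_1,L_2$ are injective, and put
$$\Psi^i_s=P^i_{s/2}-P^i_s=(1-P^i_s)-(1-P^i_{s/2}).$$
For every $\lambda>0$ we have $\int_0^\infty(e^{-s^2\lambda/4}-e^{-s^2\lambda})\,s^2\lambda e^{-s^2\lambda}\frac{ds}s=\frac3{20}$. The spectral theorem gives
$$\int_0^\infty\big(\|\Psi^i_sg\|_2^2+\|Q^i_sg\|_2^2\big)\frac{ds}s\lesssim\|g\|_2^2,\qquad \int_0^\infty\Psi^i_sQ^i_sg\,\frac{ds}s=\frac3{20}\,g,$$
where the last integral is taken weakly in $L^2$. By duality,
$$\Big\|\int_0^\infty\Psi^i_sg_s\,\frac{ds}s\Big\|_2^2\lesssim\int_0^\infty\|g_s\|_2^2\,\frac{ds}s.\tag{3}$$
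Applying these facts in each variable, we see that
$$\pi G=\int_{(0,\infty)^2}\Psi^1_{t_1}\Psi^2_{t_2}G(\cdot,t)\,\frac{dt}t$$
defines a bounded operator $\mathcal H\to L^2$, and that for $f\in L^2$,
$$F(y,t):=Q^1_{t_1}Q^2_{t_2}f(y)\in\mathcal H,\qquad \pi F=(3/20)^2f.\tag{4}$$

We next restate the hypotheses in terms of $\Psi$. Let $R=I_1\times I_2$ and $r_i\ge2t_i$. Let $Z_i\subset X_i$ be a measurable set of points at distance greater than $r_i$ from $I_i$. If $g\in L^2$ vanishes outside $I_1\times X_2$, then
$$\int_{Z_1}\|T\Psi^1_{t_1}g(x_1,\cdot)\|_{L^2(X_2)}\,dx_1\lesssim\Big(\frac{t_1}{r_1}\Big)^\delta|I_1|^{1/2}\|g\|_2.\tag{5}$$
The same holds with the variables exchanged. If $g$ vanishes outside $R$, then
$$\int_{Z_1\times Z_2}|T\Psi^1_{t_1}\Psi^2_{t_2}g|\lesssim\Big(\frac{t_1t_2}{r_1r_2}\Big)^\delta|R|^{1/2}\|g\|_2.\tag{6}$$

To see this, first let $g$ be continuous and compactly supported in the interior of the stated set. Expand each $\Psi^i_{t_i}$ into its two terms $\pm(1-P^i_s)$, with $s\in\{t_i,t_i/2\}$. Apply Minkowski's inequality and (1) or (2) with $\gamma_i=r_i/s\ge2$. This gives the stated decay factors times $\int_{I_1}\|g(y_1,\cdot)\|_2\,dy_1$ and $\|g\|_1$, respectively. Cauchy–Schwarz now yields (5) and (6). The general case follows by $L^2$ approximation and Fatou's lemma.

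### Step 2. One rectangle

**Lemma 1.** *If $G$ lives on finitely many dyadic subrectangles of a dyadic rectangle $R$, then for every $m\ge1$,*
$$\int_{X\setminus(R^{(m)})^*}|T\pi G|\lesssim2^{-m\delta}|R|^{1/2}\|G\|.$$

*Proof.* The function $G$ vanishes unless $y\in R$ and $t$ lies in a compact subset of $(0,2d_1]\times(0,2d_2]$. In particular, the integral defining $\pi G$ converges absolutely in $L^2$. Put
$$Z_1=X_1\setminus(I_1^{(m)})^*,\quad r_1=2^{m+2}d_1,\qquad Z_2=X_2\setminus I_2^*,\quad r_2=4d_2 .$$
By symmetry it suffices to integrate over $Z_1\times X_2=(Z_1\times Z_2)\cup(Z_1\times I_2^*)$.

On the first set, (6) and Cauchy–Schwarz in $t$ give
$$\int_{Z_1\times Z_2}|T\pi G|\lesssim|R|^{1/2}\int_0^{2d_1}\!\!\int_0^{2d_2}\Big(\frac{t_1t_2}{r_1r_2}\Big)^\delta\|G(\cdot,t)\|_2\,\frac{dt}t\lesssim2^{-m\delta}|R|^{1/2}\|G\|.$$

For the second set, write
$$\pi G=\int_0^{2d_1}\Psi^1_{t_1}g_{t_1}\frac{dt_1}{t_1},\qquad g_{t_1}=\int_0^{2d_2}\Psi^2_{t_2}G(\cdot,t)\,\frac{dt_2}{t_2}.$$
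Since $\Psi^2_{t_2}$ acts only in the second variable, $g_{t_1}$ vanishes outside $I_1\times X_2$. By (3), $\int\|g_{t_1}\|_2^2\frac{dt_1}{t_1}\lesssim\|G\|^2$. Use Cauchy–Schwarz in $x_2$, then (5), then Cauchy–Schwarz in $t_1$:
$$\int_{Z_1\times I_2^*}|T\pi G|\lesssim|R|^{1/2}\int_0^{2d_1}\Big(\frac{t_1}{r_1}\Big)^\delta\|g_{t_1}\|_2\,\frac{dt_1}{t_1}\lesssim2^{-m\delta}|R|^{1/2}\|G\|.\qquad\square$$

### Step 3. Many rectangles

**Lemma 2.** *Let $\mathcal A$ be a family of dyadic rectangles, none of which contains another. For $h\in L^2(X)$ and $m\ge1$,*
$$\sum_{R\in\mathcal A}|R|\,\big|\langle h\rangle_R-\langle h\rangle_{R^{(m)}}\big|^2\lesssim m\,\|h\|_2^2 .$$

*Proof.* Let $\mathbb E^i_j$ denote averaging in $x_i$ over the dyadic cubes of side $2^j$, and put $h^i_j=(\mathbb E^i_j-\mathbb E^i_{j+m})h$. For fixed $i$, the operators $\mathbb E^i_j-\mathbb E^i_{j+1}$ are mutually orthogonal projections. Bessel's inequality therefore gives
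$$\sum_{j\in\mathbb Z}\|h^i_j\|_2^2\le m\|h\|_2^2 .$$
If $R=I_1\times I_2$ has side lengths $2^{j_1},2^{j_2}$, then adding and subtracting the mean of $h$ on $I_1^{(m)}\times I_2$ gives
$$\langle h\rangle_R-\langle h\rangle_{R^{(m)}}=\langle h^1_{j_1}\rangle_{I_1\times I_2}+\langle h^2_{j_2}\rangle_{I_1^{(m)}\times I_2}.$$
Both rectangles on the right contain $R$. Hence the term of the sum indexed by $R$ is at most $2\sum_{i=1}^2\int_R(Mh^i_{j_i})^2$.

For fixed $i$, members of $\mathcal A$ with the same $j_i$ are disjoint. Indeed, if two of them meet, their $i$-th sides coincide and their other sides are nested, so one contains the other. The whole sum is thus at most $2\sum_{i,j}\|Mh^i_j\|_2^2\lesssim m\|h\|_2^2$. $\square$

**Lemma 3.** *Let $E\subset X$ have finite measure. If $G$ lives on a family $\mathcal R$ such that $\langle\mathbf 1_E\rangle_R>1/2$ for all $R\in\mathcal R$, then*
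$$\|T\pi G\|_1\lesssim|E|^{1/2}\|G\|.$$

*Proof.* By the continuity of $T\pi:\mathcal H\to L^2$ and Fatou's lemma, we may assume that $\mathcal R$ is finite. For $R\in\mathcal R$, let $m(R)$ be the least $m\ge1$ with $\langle\mathbf 1_E\rangle_{R^{(m)}}\le1/4$. It exists because $|E|<\infty$.

By minimality, the mean of $\mathbf 1_E$ on $R^{(m(R))}$ exceeds $2^{-n}/4$. So, for a dimensional constant $c>0$, all the rectangles $(R^{(m(R))})^*$ lie in $\Omega=\{M\mathbf 1_E>c\}$. Since $|\Omega|\lesssim|E|$,
$$\int_\Omega|T\pi G|\le|\Omega|^{1/2}\|T\pi G\|_2\lesssim|E|^{1/2}\|G\|.$$

Let $\mathcal A_m$ consist of the maximal elements, under inclusion, of $\{R\in\mathcal R:m(R)=m\}$. For these rectangles, $\langle\mathbf 1_E\rangle_R-\langle\mathbf 1_E\rangle_{R^{(m)}}>1/4$. Lemma 2 gives
$$\sum_{R\in\mathcal A_m}|R|\lesssim m|E|.$$
Assign each $R'\in\mathcal R$ to one $R\in\mathcal A_{m(R')}$ containing it. Let $G_R$ be the restriction of $G$ to the union of the boxes $W_{R'}$ with $R'$ assigned to $R$. Then $G=\sum_m\sum_{R\in\mathcal A_m}G_R$, and the summands have disjoint supports. By Lemma 1 and Cauchy–Schwarz,
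$$\int_{X\setminus\Omega}|T\pi G|\lesssim\sum_{m\ge1}\sum_{R\in\mathcal A_m}2^{-m\delta}|R|^{1/2}\|G_R\|\lesssim\Big(\sum_{m\ge1}m\,4^{-m\delta}\Big)^{1/2}|E|^{1/2}\|G\|.\qquad\square$$

### Step 4. Level sets

*Proof of (a).* Let $f\in L^2$ and take $F$ as in (4). By Fubini, $\|Sf\|_2\lesssim\|F\|$, so the sets $E_k=\{Sf>2^k\}$, $k\in\mathbb Z$, have finite measure. If $x\in R$ and $(y,t)\in W_R$, then $|x_i-y_i|<t_i$ and $t_1^{n_1}t_2^{n_2}\approx|R|$. Hence
$$\sum_R\|F\mathbf 1_{W_R}\|^2\,\frac{\mathbf 1_R(x)}{|R|}\lesssim Sf(x)^2.\tag{7}$$

If $F\mathbf 1_{W_R}\ne0$, then (7) bounds $Sf$ below on $R$ by a positive constant. Thus $\langle\mathbf 1_{E_k}\rangle_R$ decreases from $1$ to $0$ as $k$ runs through $\mathbb Z$, and $R$ belongs to exactly one of the families
$$\mathcal R_k=\big\{R\text{ dyadic}:\ \langle\mathbf 1_{E_k}\rangle_R>\tfrac12\ge\langle\mathbf 1_{E_{k+1}}\rangle_R\big\}.$$
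Consequently $F$ is the orthogonal sum of the functions $F_k=\sum_{R\in\mathcal R_k}F\mathbf 1_{W_R}$.

The set $D_k=\{M\mathbf 1_{E_k}>1/2\}\setminus E_{k+1}$ contains at least half of each $R\in\mathcal R_k$. It has measure $\lesssim|E_k|$, and $Sf\le2^{k+1}$ on it. Integrating (7) over $D_k$, and then applying Lemma 3, we obtain
$$\|F_k\|^2\lesssim4^k|E_k|,\qquad \|T\pi F_k\|_1\lesssim2^k|E_k|.\tag{8}$$
By (4), $(3/20)^2\,Tf=\sum_kT\pi F_k$ in $L^2$. Therefore
$$\|Tf\|_1\lesssim\sum_k2^k|E_k|\lesssim\|Sf\|_1 ,$$
which is the endpoint estimate.

Now let $1<p<2$ and $j\in\mathbb Z$. Apply Chebyshev's inequality to $T\pi\sum_{k\ge j}F_k$ in $L^1$ and to $T\pi\sum_{k<j}F_k$ in $L^2$. By (8) and the orthogonality of the $F_k$,
$$|\{|Tf|>2^j\}|\lesssim\sum_{k\ge j}2^{k-j}|E_k|+\sum_{k<j}4^{k-j}|E_k|.$$
Multiply by $2^{jp}$ and sum the geometric series in $j$. This gives
$$\|Tf\|_p^p\lesssim\sum_k2^{kp}|E_k|\lesssim\|Sf\|_p^p.\qquad\square$$

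*Proof of (b).* If $g\in L^2(X_i)$ and $L_ig=0$, then (GE) and Cauchy–Schwarz give
$$\|g\|_\infty=\|e^{-uL_i}g\|_\infty\lesssim u^{-n_i/4}\|g\|_2\to0\qquad(u\to\infty).$$
So $L_i$ is injective and (a) applies. For $1<p<2$ and $f\in L^2\cap L^p$, part (a) and the area function bound recalled in the appendix give $\|Tf\|_p\lesssim\|Sf\|_p\lesssim\|f\|_p$. The case $p=2$ is a hypothesis. $\square$

**Remark.** Power decay is more than the proof needs. In (1) and (2), replace each $\gamma_i^{-\delta}$ by $\omega(\gamma_i)$, where $\omega\ge 0$ is non-increasing and
$$\int_2^\infty\omega(\gamma)^2(\log\gamma)^2\,\frac{d\gamma}\gamma<\infty .$$
Then (5) and (6) hold with $\omega(r_i/t_i)$ in place of $(t_i/r_i)^\delta$. Lemma 1 holds with $\eta_m=\big(\int_{2^{m+1}}^\infty\omega(\gamma)^2\frac{d\gamma}\gamma\big)^{1/2}$ in place of $2^{-m\delta}$. Lemma 3 needs only $\sum_m m\eta_m^2<\infty$, which follows from the displayed condition. So the theorem holds, for example, with $\omega(\gamma)=(\log\gamma)^{-a}$ for any $a>3/2$.

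## Appendix. The standard $L^p$ bound for $S$

We recall why (GE) implies $\|Sf\|_p\lesssim\|f\|_p$ for $1<p<2$ and $f\in L^2\cap L^p$. Nothing here is new. It is the one-parameter method of [DM], applied in each variable.

**One parameter.** Let $L$ be one of the $L_i$, acting on $\mathbb R^\nu$, and drop the index $i$. Put $H=L^2\big(B(0,1)\times(0,\infty),dz\,\frac{ds}s\big)$ and
$$Ug(x)(z,s)=Q_sg(x+sz).$$
By the spectral theorem, $U:L^2\to L^2(H)$ is bounded. We show that it has weak type $(1,1)$.

Gaussian bounds pass to time derivatives [O, Theorem 6.17]. In particular, the kernel of $\partial_u^2e^{-uL}$ is bounded by $Cu^{-\nu/2-2}e^{-|x-y|^2/(cu)}\lesssim(\sqrt u+|x-y|)^{-\nu-4}$. Therefore
$$Q_s(1-P_r)=s^2\int_{s^2}^{s^2+r^2}\partial_u^2e^{-uL}\,du$$
has kernel $O\big(s^2r^2(s+|x-y|)^{-\nu-4}\big)$. Replacing $x$ by $x+sz$ with $|z|<1$ changes this bound only by a constant factor. So the kernel of $U(1-P_r)$ has $H$-norm $O(r^2|x-y|^{-\nu-2})$. If $b\in L^2$ is supported in a cube $I$ of diameter $r$, it follows that
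$$\int_{\mathbb R^\nu\setminus I^*}\|U(1-P_r)b\|_H\lesssim\|b\|_1.\tag{9}$$

Let $g\in L^1\cap L^2$ and $\lambda>0$. Let $I_j$ be the maximal dyadic cubes on which the mean of $|g|$ exceeds $\lambda$. Put $r_j=\operatorname{diam}I_j$, $b_j=g\mathbf 1_{I_j}$ and $g_0=g-\sum_jb_j$. Then
$$\sum_j|I_j|\le\|g\|_1/\lambda,\qquad \|b_j\|_1\lesssim\lambda|I_j|,\qquad \|g_0\|_2^2\le\lambda\|g\|_1 .$$
By (GE), $|\langle P_{r_j}b_j,\phi\rangle|\lesssim\lambda\int_{I_j}M_0\phi$ for $\phi\in L^2$, where $M_0$ is the Hardy–Littlewood operator. By duality, $v=\sum_jP_{r_j}b_j$ converges in $L^2$, and $\|v\|_2^2\lesssim\lambda^2\sum_j|I_j|\le\lambda\|g\|_1$. Write
$$g=(g_0+v)+\sum_j(1-P_{r_j})b_j.$$
Use the $L^2$ bound for the first part, and use (9) outside $\bigcup_jI_j^*$ for the second. This gives $|\{\|Ug\|_H>\lambda\}|\lesssim\|g\|_1/\lambda$. By Marcinkiewicz interpolation, $U:L^p\to L^p(H)$ is bounded.

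**Two parameters.** Let $U_i,H_i$ be these objects for $L_i$. Applying the bound for $U_1$ to sums $\sum_j\pm g_j$ and averaging over the signs gives, by the Khintchine–Kahane inequality,
$$\Big\|\Big(\sum_j\|U_1g_j\|_{H_1}^2\Big)^{1/2}\Big\|_{L^p(X)}\lesssim\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{L^p(X)} .$$
Take for $g_j$ the coordinates of $U_2f$ in an orthonormal basis of $H_2$. The left side is then $\|Sf\|_p$. The right side is $\|U_2f\|_{L^p(X;H_2)}$, which is $\lesssim\|f\|_p$ by Fubini. $\square$
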